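\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\Pos}{\mathcal{P}\mathrm{os}}
\newcommand{\Rp}{\mathcal{R}^{\mathrm{prod}}}
\newcommand{\Rs}{\mathcal{R}^{\mathrm{sub}}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\p}{\partial}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\title{The Sharp Boundary Condition in\\ Conformal Cobordism Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akutagawa and Botvinnik showed that a positive scalar curvature metric with minimal, Yamabe positive boundary can be replaced by one which is a product near the boundary. We allow negative mean curvature, up to a conformally invariant threshold with the optimal constant, and we prove the result for spaces of metrics. This gives a sharp gap theorem, with rigidity, for Escobar's boundary Yamabe constant. In dimensions at most ten we also show that the conformal cobordism groups do not change when non-positive conformal classes are admitted.
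\end{abstract}

\section{Introduction}

{\bf 1.1. Motivation.} Stolz's cobordism groups $\Pos_n(\gamma)$ of manifolds of positive scalar curvature (psc) are defined by means of metrics which are products near the boundary \cite{St}. Akutagawa and Botvinnik \cite{AB} proved that one gets the same groups from cobordisms with positive relative Yamabe invariant. Their theorem has two hypotheses on the boundary of a psc-manifold: it is minimal, and its conformal class is positive. We ask how much of each is needed.

\hd{1.2. Conventions.} Throughout, $W$ is a compact manifold of dimension $n+1\geq 3$. The mean curvature $H$ of $\p W$ is the trace of the second fundamental form, so that $H=n$ for the unit ball. We put $H_-=\max(-H,0)$. The Yamabe constant of a closed connected conformal manifold is $Y_C(M)$; for a surface it equals $4\pi\chi(M)$. The relative Yamabe invariant $Y(W,\p W;C)$ is the supremum of the relative Yamabe constants of the conformal classes $\bar C$ on $W$ with $\p\bar C=C$, see \cite{AB2}. Orientations are needed only in 1.6 and Section 6.

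\hd{1.3. Earlier results.} Let $h$ be a psc-metric on $\p W$. By \cite{AB}, it extends to a psc-metric with product boundary if and only if $Y(W,\p W;[h])>0$. B\"ar and Hanke \cite{BH} proved that the conditions $H\geq0$, $H=0$ and ``totally geodesic'' give weakly equivalent spaces of psc-metrics. The strongest comparison with product metrics known to us is that of Frenck and Kazaras \cite{FK}: the space of psc-metrics with product boundary is weakly equivalent to the space of those with minimal (or mean convex), Yamabe positive boundary. All these comparisons require $H\geq 0$.

\hd{1.4. Subcritical boundaries.} Let $M$ be a union of components of $\p W$, with induced metric $h$. We call $M$ {\sl subcritical} if
\begin{equation}\label{sub}
\begin{cases}
\displaystyle -\frac{4(n-1)}{n-2}\Delta_h+R_h-\frac{n-1}{n}H_-^2\ \text{ is a positive operator}, & n\geq3,\\[3mm]
\displaystyle \int_{M_j}H_-^2<8\pi\chi(M_j)\ \text{ for each component $M_j$}, & n=2.
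\end{cases}
\end{equation}
If $H\geq0$, this just says that $[h]$ is positive. For a $2$-sphere with $H\le 0$ it says that the Hawking mass is positive.

The constant $\frac{n-1}{n}$ is that of a scalar-flat cone. It is familiar from Herzlich's spinorial positive mass theorem with boundary \cite{He}, and from collars built under pointwise bounds in the theory of fill-ins, see \cite{SWWZ}. We need neither a spin structure nor a pointwise bound.

\hd{1.5. Main results.} Write $\p W=M\sqcup N$, where $N$ may be empty, and fix a collar of $M$. Among the psc-metrics on $W$ with $H\geq0$ along $N$, consider
\begin{itemize}
\item the space $\Rs(W)$ of those for which $M$ is subcritical;
\item the space $\Rp(W)$ of those which are products near $M$.
\end{itemize}
We use the $C^\infty$-topology, and for $\Rp(W)$ the usual direct limit over the width of the collar. A subscript $h$ or $[h]$ prescribes the metric or the conformal class on $M$.

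\hd{Theorem A.} {\sl For every $n\geq2$ the inclusion $\Rp(W)\to\Rs(W)$ is a weak homotopy equivalence. So is the inclusion $\Rp(W)_h\to\Rs(W)_{[h]}$, for each psc-metric $h$ on $M$.}

\medskip
There is a purely conformal version. Let $W$ be connected and $\p W=M\ne\emptyset$. Escobar's boundary Yamabe constant \cite{Es} of $\bar C=[g]$ is
$$
Q(\bar C)=\inf_{u|_M\not\equiv0}
\frac{\int_W\big(\frac{4n}{n-1}|du|^2+R_gu^2\big)+2\int_MH_gu^2}{\|u\|^2_{L^{2n/(n-1)}(M)}}\in[-\infty,\infty).
$$
It is positive exactly when the relative Yamabe constant of $\bar C$ is. For a positive class $C$ on $M$ put
$$
\kappa(C)=2\Big(\frac{n}{n-1}\,\min_jY_C(M_j)\Big)^{1/2}.
$$

\hd{Theorem B.} {\sl Let $h$ be a psc-metric on $M$ and $C=[h]$. For every $q\in[-\kappa(C),0]$ the map
$$
\Rp(W)_h\longrightarrow\{\bar C\mid \p\bar C=C,\ Q(\bar C)>q\},\qquad g\mapsto[g],
$$
is a weak homotopy equivalence. In particular, $h$ extends to a psc-metric with product boundary as soon as $Q(\bar C)>-\kappa(C)$ for one class $\bar C$ with $\p\bar C=C$.}

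\medskip
Thus the hypothesis $Q(\bar C)>0$ of \cite{AB} is replaced by a negative bound, and the number $\sup_{\p\bar C=C}Q(\bar C)$ never lies in $(-\kappa(C),0]$. The constants in both theorems are optimal in every dimension.

\hd{Theorem C.} {\sl {\rm (1)} Let $W$ be the torus $T^{n+1}$ with an open ball removed, and let $C$ be the round class. Then $\Rp(W)=\emptyset$. However, some $\bar C$ with $\p\bar C=C$ has $Q(\bar C)=-\kappa(C)$, and for each $c<\frac{n-1}{n}$ there is a psc-metric on $W$ with round boundary metric $h$ and $R_h>cH_-^2$.

{\rm (2)} In the setting of Theorem B, suppose that $M$ is connected, $\Rp(W)_h=\emptyset$, and $Q(\bar C)=-\kappa(C)$ for some $\bar C$ with $\p\bar C=C$. Then $\bar C$ contains a Ricci-flat metric whose boundary is totally umbilic and Einstein.}

\hd{1.6. Arbitrary conformal classes.} We turn to the second hypothesis. It cannot be dropped for a fixed $W$, as $D^2\times T^{n-1}$ shows, see \cite{BH,FK}. The situation is different for cobordism groups.

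Let $\gamma$ be an oriented structure as in \cite{AB,St}. For closed $n$-dimensional $\gamma$-manifolds with {\sl arbitrary} conformal classes, write $(M_0,C_0)\sim(M_1,C_1)$ if $Y(W,\p W;C_0\sqcup C_1)>0$ for some $\gamma$-cobordism $W$. This relation is symmetric and transitive (see 2.3). It is therefore an equivalence relation on those pairs which are related to some pair. Under disjoint union the classes form a group $\Pos_n^{\rm all}(\gamma)$. Its cycles include all positive conformal manifolds and many others, such as the flat torus $\p(D^2\times T^{n-1})$.

\hd{Theorem D.} {\sl For $2\leq n\leq10$ the natural map $\Pos_n(\gamma)\to\Pos_n^{\rm all}(\gamma)$ is an isomorphism.}

\medskip
Call arbitrary classes $C_0,C_1$ on $M$ {\sl conformally concordant} if the cylinder $M\times[0,1]$ with boundary class $C_0\sqcup C_1$ has positive relative Yamabe invariant.

\hd{Corollary E.} {\sl Let $M$ be closed, connected and oriented, with $5\leq\dim M\leq10$. If $C_0$ and $C_1$ are conformally concordant, then both are conformally concordant to the class of a psc-metric on $M$. This metric is unique up to psc-concordance.}

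\hd{1.7. A remark on dimensions.} Theorems A, B and C hold in all dimensions. We do not prove Theorem D or Corollary E for $n\geq11$. The bound comes only from the generic regularity theorem for minimizing hypersurfaces \cite{CMSW}.

\hd{1.8. Organization of the paper.} Section 2 collects the analytic tools. Section 3 states a deformation theorem and derives Theorems A and B from it; its proof occupies Section 4. Theorem C is proved in Section 5, and the results of 1.6 in Section 6. Section 7 lists what remains open.

\section{Some conformal geometry}

{\bf 2.1. The quadratic form.} Put $a=\frac{4n}{n-1}$, and let $\nu$ be the outward unit normal. Given a metric $g$ on $W$ and a smooth function $V\geq0$ on $M$, extended by zero to $N$, set
$$
L_gu=-a\Delta_gu+R_gu,\qquad B_{g,V}u=a\,\p_\nu u+2(H_g+V)u,
$$
$$
E_{g,V}(u)=\int_W\big(a|du|^2+R_gu^2\big)+2\int_{\p W}(H_g+V)u^2 .
$$
We write $E_{g,V}>0$ if this form is positive definite on $H^1(W)$. It is then coercive, and the condition is open in $(g,V)$. It holds if $R_g>0$ and $H_g+V\geq0$. The relative Yamabe constant of $[g]$ is positive if and only if $E_{g,0}>0$, see \cite{AB2}.

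A positive function $\varphi$ acts on pairs by $\hat g=\varphi^{4/(n-1)}g$, $\hat V=\varphi^{-2/(n-1)}V$. The standard transformation laws read
\begin{equation}\label{conf}
R_{\hat g}=\varphi^{-\frac{n+3}{n-1}}L_g\varphi,\qquad
H_{\hat g}+\hat V=\tfrac12\varphi^{-\frac{n+1}{n-1}}B_{g,V}\varphi,\qquad
E_{\hat g,\hat V}(u)=E_{g,V}(\varphi u).
\end{equation}
The norm $\|V\|_{L^n(M)}$ is invariant under this action.

\begin{Lemma}\label{factor}
If $E_{g,V}>0$, there is a smooth $u>0$ with $L_gu=1$ on $W$ and $B_{g,V}u=1$ on $\p W$.
\end{Lemma}

\begin{proof}
The Lax--Milgram theorem and elliptic regularity give a smooth solution. Testing with $u_-=\max(-u,0)$ yields $-E_{g,V}(u_-)=\int_Wu_-+\int_{\p W}u_-\geq0$, so $u\geq0$. At an interior zero we would have $L_gu\leq0$, and at a boundary zero $B_{g,V}u\leq0$.
\end{proof}

\hd{2.2. Subcritical pairs.} For a metric $h$ and a function $f$ on $M$ put
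$$
S_h(f)=e^{2f}R_{e^{2f}h}=R_h-2(n-1)\Delta_hf-(n-1)(n-2)|df|^2 .
$$
Let $V\geq0$ be continuous. We call $(h,V)$ {\sl subcritical} if
\begin{equation}\label{gauge}
S_h(f)>\tfrac{n-1}{n}V^2\quad\text{for some } f\in C^\infty(M).
\end{equation}
This is condition (\ref{sub}) with $V$ in place of $H_-$. Indeed, both conditions are open and survive a decrease of $V$, so we may assume $V$ smooth. For $n\geq3$, (\ref{gauge}) says that $e^{(n-2)f/2}$ is a strict supersolution of the operator in (\ref{sub}), and a positive strict supersolution exists exactly when the operator is positive. For $n=2$, the function $\Delta_hf$ is arbitrary subject to having mean zero on each component.

We shall use three properties.
\begin{enumerate}
\item[(P1)] Subcriticality is invariant under $(h,V)\mapsto(e^{2\omega}h,e^{-\omega}V)$.
\item[(P2)] For fixed $h$, the pairs $(f,V)$ satisfying (\ref{gauge}) form a convex set, since $S_h$ is concave.
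\item[(P3)] If $[h]$ is positive and $2\|V\|_{L^n}<\kappa([h])$, then $(h,V)$ is subcritical. For $n=2$ this is immediate. For $n\geq3$ it follows from $\int V^2w^2\leq\|V\|^2_{L^n}\|w\|^2_{L^{2n/(n-2)}}$ on each component.
\end{enumerate}

\hd{2.3. Approximation and gluing.} The next lemma plays the role of the approximation theorems in \cite{Ko,AB2}. We need to control only the quadratic form, and for that a plain cut-off suffices.

Let $g=dt^2+h_t$ on a collar $M\times[-\varepsilon,0]$, with $M=\{t=0\}$. Fix a smooth $\chi:(-\infty,0]\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-\frac12,0]$. For $0<\delta<\varepsilon$ and $s\in[0,1]$ define
$$
g^{\delta,s}=g+s\,\chi(t/\delta)\,(h_0-h_t).
$$
These metrics induce $h_0$ on $M$, and $g^{\delta,1}$ is a product near $M$.

\begin{Lemma}\label{flat}
We have $|E_{g^{\delta,s},V}(u)-E_{g,V}(u)|\leq K\sqrt\delta\,\|u\|^2_{H^1}$. The constant $K$ does not depend on $\delta,s,V$, and is uniform for $g$ in a compact family.
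\end{Lemma}

\begin{proof}
Let $A_t=\frac12\p_th_t$ and $H_t=\operatorname{tr}_{h_t}A_t$. Then $R_g=R_{h_t}-2\p_tH_t-H_t^2-|A_t|^2$. We integrate the term $\p_tH_t$ by parts, which cancels the mean curvature term on $M$. The contribution of the collar and of $M$ to $E_{g,0}(u)$ becomes
$$
\int_{M\times[-\varepsilon,0]}\Big(a|du|^2+4H_t\,u\,\p_tu+\big(R_{h_t}+H_t^2-|A_t|^2\big)u^2\Big)+2\int_{t=-\varepsilon}H_tu^2 .
$$
The same formula holds for $g^{\delta,s}$. Since $h_0-h_t=O(|t|)$, the quantities $A_t$ and $R_{h_t}$ of $g^{\delta,s}$ are bounded independently of $\delta$, and $g^{\delta,s}-g=O(\delta)$. The two integrands agree outside $U=M\times[-\delta,0]$. So the difference is at most a constant times
$$
\delta\|du\|_{L^2}^2+\|u\|_{L^2(U)}\|du\|_{L^2}+\|u\|^2_{L^2(U)}.
$$
The trace inequality on the slices gives $\|u\|^2_{L^2(U)}\leq K'\delta\|u\|^2_{H^1}$.
\end{proof}

It follows that cobordisms with positive relative Yamabe invariant can be glued along {\sl any} common conformal class (compare \cite{AB2}). Indeed, take metrics with $E_{g,0}>0$ on both, and rescale them conformally so that the induced metrics agree. Make them products there by Lemma \ref{flat}. The form of the union is the sum of the two forms, hence positive. In particular, $\sim$ and conformal concordance are transitive.

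\hd{2.4. Cylinders.} Let $g=h+dt^2$ near $M$. Let $g_\ell$ be its product extension to $W_\ell=W\cup(M\times[0,\ell])$, and regard $V$ also as a function on $M\times\{\ell\}$. The following identity is the source of the sharp constant.

\begin{Lemma}\label{cyl}
For $\ell>0$, $\sigma\in[0,1]$ and $\theta(t)=1-(1-\sigma)t/\ell$, we have
\begin{align*}
E_{g_\ell,\sigma V}(u)=E_{g,V}(u|_W)
&+\int_{M\times[0,\ell]}a|d_Mu|^2+a\Big(\p_tu+\frac{2\theta V}{a}u\Big)^2\\
&+\int_{M\times[0,\ell]}\Big(R_h-\frac{n-1}{n}\theta^2V^2-\frac{2(1-\sigma)V}{\ell}\Big)u^2 .
\end{align*}
\end{Lemma}

\begin{proof}
The boundary terms differ by
$$
2\sigma\int_{t=\ell}Vu^2-2\int_{t=0}Vu^2=\int_{M\times[0,\ell]}\big(4\theta Vu\,\p_tu+2\theta'Vu^2\big).
$$
Add $\int(a|du|^2+R_hu^2)$ and complete the square, using $4/a=(n-1)/n$.
\end{proof}

\section{Main Theorem: statement and consequences}

{\bf 3.1. Setting.} Let $\Z$ be the space of pairs $(g,V)$ as in 2.1 such that $(g|_M,V)$ is subcritical and $E_{g,V}>0$. No sign is imposed on $R_g$. By (\ref{conf}) and (P1), $\Z$ is conformally invariant. We regard $\Rp(W)$ as a subset of $\Z$ via $g\mapsto(g,0)$. When a family is said to lie in $\Rp(W)$, we mean that its members are products on one common collar.

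\begin{Theorem}\label{main}
Let $D$ be a closed disc of any dimension. Let $(g_x,V_x)$, $x\in D$, be a continuous family in $\Z$ which lies in $\Rp(W)$ for $x$ near $\p D$. Then there is a homotopy $(g_{x,s},V_{x,s})$ in $\Z$, $s\in[0,1]$, starting at this family, such that
\begin{enumerate}
\item[{\bf (i)}] it lies in $\Rp(W)$ when $s=1$, and also when $x$ is near $\p D$;
\item[{\bf (ii)}] the conformal class of $\p W$ does not depend on $s$;
\item[{\bf (iii)}] $\|V_{x,s}\|_{L^n(M,g_{x,s})}$ does not increase with $s$.
\end{enumerate}
If $h$ is a psc-metric on $M$ and $g_x|_M\in[h]$ for all $x$, the same statement holds with $\Rp(W)_h$ in place of $\Rp(W)$.
\end{Theorem}

\hd{3.2. Outline of the proof.} As in \cite{AB,FK}, we straighten the collar, prolong it, and then change the metric conformally. The new point is that $V$ is carried along. In a suitable conformal gauge Lemma \ref{cyl} transports $V$ down the cylinder with no loss, and a long cylinder absorbs it. The final conformal factor comes from a linear equation on the infinite cylinder, so no eigenfunction estimates are needed. Parameters are handled by the following remark.

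\hd{Observation.} Let $P$ be a compact metric space and $P_0\subset P$ closed. Let $K_x$, $x\in P$, be convex sets of functions. Suppose that each $K_x$ has an element which lies in $K_y$ for all $y$ near $x$, and that a fixed function $v_0$ lies in $K_x$ for all $x$ near $P_0$. Then a finite partition of unity gives a continuous choice $v_x\in K_x$ with $v_x=v_0$ near $P_0$.

\hd{3.3. Proof of Theorem A.} We treat both statements at once and omit the subscripts. Let $g_x$, $x\in D$, be a family in $\Rs(W)$ which lies in $\Rp(W)$ on $\p D$. We must deform it into $\Rp(W)$ through such families. After reparametrizing $D$, it lies in $\Rp(W)$ near $\p D$.

The smooth functions $V\geq(H_{g_x})_-$ with $(g_x|_M,V)$ subcritical form a convex set, by (P2). This set contains a function $V>(H_{g_x})_-$, which serves also for nearby parameters. The Observation gives a continuous choice $V_x$ vanishing near $\p D$. Since $R_{g_x}>0$ and $H_{g_x}+V_x\geq0$, we have $(g_x,V_x)\in\Z$.

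Apply Theorem \ref{main}, and make the homotopy stationary near $s=0$ and $s=1$. For $(g,V)=(g_{x,s},V_{x,s})$ consider the convex set
$$
\{u>0\mid L_gu>0,\ B_{g,V}u\geq0\}.
$$
By Lemma \ref{factor} it has an element satisfying these inequalities strictly. It contains $1$ when $(x,s)$ is near $\p(D\times[0,1])$. Choose $u_{x,s}$ by the Observation. By (\ref{conf}) the metrics $\hat g=u_{x,s}^{4/(n-1)}g_{x,s}$ have positive scalar curvature, and $H_{\hat g}\geq-\hat V$. By (P1) they lie in $\Rs(W)$. They form the required deformation. \qed

\hd{3.4. Proof of Theorem B.} The map $g\mapsto[g]$ is a trivial bundle with contractible fiber. So we may replace the target by the space $\mathcal Q$ of metrics $g$ with $g|_M\in C$ and $Q([g])>q$.

First, $Q([g])>0$ if and only if $E_{g,0}>0$. One direction is the trace inequality. Conversely, if $Q([g])>0$ then $E_{g,0}\ge0$, and a null function would be a first eigenfunction vanishing on $M$, which the Hopf lemma forbids. For $q=0$ the assertion is thus Theorem \ref{main} for families with $V=0$; by (iii), $V$ stays zero.

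Let $q<0$. We claim that $Q([g])>q$ if and only if the convex set
$$
K_g=\{V\geq0\mid E_{g,V}>0,\ 2\|V\|_{L^n}<|q|\}
$$
is nonempty. If $V\in K_g$, H\"older's inequality gives $Q([g])\geq-2\|V\|_{L^n}>q$. If $Q([g])>0$, then $0\in K_g$. In the remaining case we use Escobar's existence theorem.

\begin{Fact}[\cite{Es}]\label{esc}
If $-\infty<Q(\bar C)\leq0$, then $\bar C$ contains a metric with $R=0$, boundary volume $1$, and $H=Q(\bar C)/2$.
\end{Fact}

For this metric and $V=-H+\varepsilon$ the form is $a\int_W|du|^2+2\varepsilon\int_Mu^2$, which is positive. Also $2\|V\|_{L^n}=|Q|+2\varepsilon<|q|$ for small $\varepsilon>0$. The claim follows by conformal invariance.

Now take a family $g_x$ in $\mathcal Q$ which lies in $\Rp(W)_h$ near $\p D$. The Observation gives $V_x\in K_{g_x}$ vanishing near $\p D$. By (P3), $(g_x,V_x)\in\Z$. By (ii), (iii) and the claim, the homotopy of Theorem \ref{main} stays in $\mathcal Q$. \qed

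\section{Proof of Theorem \ref{main}}

Each step below is a homotopy in $\Z$ satisfying (ii) and (iii). After each step we again call the family $(g_x,V_x)$, and we write $h_x=g_x|_M$.

\hd{Step 1. The gauge.} By (P2) and the Observation, choose $f_x$ satisfying (\ref{gauge}) for $(h_x,V_x)$, with $f_x=0$ near $\p D$. Extend $f_x$ to $W$ by a fixed cut-off in the collar, and follow the path $(e^{2sf_x}g_x,e^{-sf_x}V_x)$. At its end we have, for some $\mu>0$ and all $x$,
\begin{equation}\label{point}
R_{h_x}-\tfrac{n-1}{n}V_x^2\geq\mu .
\end{equation}

\hd{Step 2. The collar.} Let $t\leq0$ be the coordinate of the fixed collar, and let $X_x$ be the $g_x$-gradient of $-\operatorname{dist}(\cdot,M)$ near $M$. The fields $(1-s)\p_t+sX_x$ point outward along $M$. For a uniform small width, their flows define an isotopy from the fixed collar to the geodesic collar of $g_x$. Cutting off its velocity field extends it to an isotopy of $W$. This isotopy fixes $\p W$, depends continuously on $x$, and is the identity for $x$ near $\p D$. After pulling back, all $g_x$ have the form $dt^2+h_{x,t}$ on a common collar.

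The forms $E_{g_x,V_x}$ are uniformly coercive. By Lemma \ref{flat}, the path $(g_x^{\delta,s},V_x)$ lies in $\Z$ for small $\delta$. It is constant for $x$ near $\p D$. At its end all metrics are products near $M$, and $h_x$, $V_x$ have not changed.

\hd{Step 3. Removing $V$.} Identify $W$ with $W_\ell$ by $t\mapsto t+\ell\beta(t)$. Here $\beta$ is a nondecreasing function, supported in the common product collar, with $\beta=1$ near $t=0$. By (\ref{point}) and Lemma \ref{cyl},
$$
E_{(g_x)_\ell,\sigma V_x}>0\qquad\text{whenever}\quad 2(1-\sigma)\max V_x<\mu\ell .
$$
So we first keep $\sigma=1$ and increase $\ell$ from $0$ to a value above $2\mu^{-1}\max_x\max V_x$. Then we decrease $\sigma$ to $0$. For $x$ near $\p D$ this only prolongs a psc product collar. Now $V_x=0$, and $g_x=h_x+dt^2$ near $M$ with $R_{h_x}>0$.

If a boundary metric $h$ is prescribed, we repeat Steps 1 and 2 with the functions $f_x$ defined by $e^{2f_x}h_x=h$. They vanish near $\p D$, and they satisfy (\ref{gauge}) because $V_x=0$ and $R_h>0$. After this, $h_x=h$ for all $x$.

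\hd{Step 4. The conformal factor.} Extend $g_x$ as a product to $W_\infty=W\cup(M\times[0,\infty))$.

\begin{Claim}\label{last}
For each $x$ there is a smooth $u>0$ on $W_\infty$, equal to $1$ outside a compact set, with $L_{g_x}u>0$ on $W_\infty$ and $B_{g_x,0}u>0$ on $N$.
\end{Claim}

\begin{proof}
Write $g=g_x$. The form of $W_\infty$ is coercive on $H^1(W_\infty)$, because the form of $W$ is coercive and $R_{h_x}>0$. Choose a smooth $F>0$ which equals $R_g$ outside a compact set. The Lax--Milgram theorem gives a smooth $w\in H^1(W_\infty)$ with
$$
L_gw=F-R_g,\qquad B_{g,0}w=1-2H_g\ \text{ on }N .
$$
Far out on the cylinder $L_gw=0$. Since $w\in L^2$, interior elliptic estimates show that $w\to0$ in $C^2$ as $t\to\infty$.

The function $v=1+w$ satisfies $L_gv=F$ and $B_{g,0}v=1$, and $v_-$ has compact support. So $v>0$, by the argument of Lemma \ref{factor}. Take a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ for $t\leq0$ and to $0$ for $t\geq1$. Set $u=v$ on $W$ and $u=1+\zeta(t-T)w$ on the cylinder. Then $u=v$ on $W_T$, while for $t\geq T$ we have $u=1+o(1)$ and $L_gu=R_{h_x}+o(1)$ as $T\to\infty$. Any large $T$ will do.
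\end{proof}

Consider the convex set of functions as in Claim \ref{last}, with the inequality on $N$ relaxed to $B_{g_x,0}u\geq0$. The function just constructed serves also for nearby parameters, and $u=1$ serves near $\p D$. The Observation gives a continuous family $u_x$, with $u_x=1$ for $x$ near $\p D$, and with all $u_x-1$ supported in one $W_{\ell-1}$.

Prolong the collar by $\ell$ as in Step 3, and then follow the conformal path
$$
(1-s+su_x)^{4/(n-1)}(g_x)_\ell .
$$
It does not change the metric near the new boundary $M\times\{\ell\}$. By (\ref{conf}) it ends in $\Rp(W)$. This proves Theorem \ref{main}. \qed

\section{The borderline case}

{\bf 5.1. Proof of Theorem C (1).} A metric in $\Rp(W)$ would double to a psc-metric on $T^{n+1}\#T^{n+1}$. This manifold is spin and enlargeable, so there is no such metric \cite{GL2}.

Let $g$ be the flat metric on the complement of a unit ball in a large flat torus. Then $H=-n$ and $R_h=n(n-1)$. Let $\omega$ be the volume of the unit $n$-sphere. By H\"older's inequality,
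$$
E_{g,0}(u)\geq-2n\int_Mu^2\geq-2n\omega^{1/n}\|u\|^2_{L^{2n/(n-1)}(M)},
$$
with equality for $u=1$. Since $Y_C(S^n)=n(n-1)\omega^{2/n}$, we get $Q([g])=-\kappa(C)$.

Finally, solve $-\Delta_gv=1$ with $v|_M=0$. For small $\varepsilon>0$ the metric $(1+\varepsilon v)^{4/(n-1)}g$ has positive scalar curvature, the same boundary metric, and $H=-n+O(\varepsilon)$. So $R_h>cH_-^2$ once $\varepsilon$ is small enough. \qed

\hd{5.2. Proof of Theorem C (2).} Let $g\in\bar C$ be the metric of Fact \ref{esc}. Put $k=g|_M$ and $V=-H_g=\kappa(C)/2$. Then
$$
E_{g,V}(u)=a\int_W|du|^2,\qquad \tfrac{n-1}{n}V^2=Y_C(M).
$$
By Theorem \ref{main} with $D$ a point, our hypothesis means that
\begin{equation}\label{none}
\text{no pair in $\Z$ has boundary class $C$.}
\end{equation}
Hence $(k,V)$ is not subcritical, for otherwise $(g,V+\varepsilon)\in\Z$. On the other hand $(k,(1-\varepsilon)V)$ is subcritical by (P3). So for $n\geq3$ the operator in (\ref{sub}) has first eigenvalue zero, and for $n=2$ equality holds in (\ref{sub}). In both cases $S_k(f)=\frac{n-1}{n}V^2$ for some $f$. Extend $f$ to $W$, and put $g'=e^{2f}g$, $k'=e^{2f}k$, $V'=e^{-f}V$.

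Give $W_1=W\cup(M\times[0,1])$ the piecewise smooth metric $g'\cup(k'+dt^2)$. Let $\mathcal E$ be the form on $H^1(W_1)$ obtained by adding the forms of the two pieces, with the function $V'$ placed on $M\times\{1\}$ only. The computation of Lemma \ref{cyl} gives
\begin{equation}\label{squares}
\mathcal E(u)=E_{g',V'}(u|_W)+\int_{M\times[0,1]}a|d_Mu|^2+a\Big(\p_tu+\frac{2V'}{a}u\Big)^2\geq0 .
\end{equation}

\begin{Claim}\label{max}
The form $\mathcal E$ is not positive definite. This remains so after any change of the metric with compact support in the interiors of the two pieces.
\end{Claim}

\begin{proof}
Otherwise, apply Lemma \ref{flat} to the piece $W$. This makes the metric on $W_1\cong W$ smooth and keeps the form positive. The form stays positive when $V'$ is replaced by $(1-\varepsilon)V'$, and $(k',(1-\varepsilon)V')$ is subcritical. This contradicts (\ref{none}).
\end{proof}

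Let $u\not\equiv0$ be a null function of $\mathcal E$. By (\ref{squares}) and (\ref{conf}), it is a multiple of $e^{-(n-1)f/2}$ on $W$. On the cylinder it depends only on $t$ and solves $\p_tu=-2V'u/a$. So the multiple is nonzero, the null space is one-dimensional, and $f$ is constant on $M$. We may therefore take $f=0$, and $u=1$ on $W$. The conformal factor $u^{4/(n-1)}$ turns the cylinder into a piece of the scalar-flat cone
$$
e^{-2Vt/n}(k+dt^2)=dr^2+(Vr/n)^2k .
$$

We finish with the classical perturbation argument of Bourguignon. In this conformal gauge both pieces are scalar-flat, and the null function is $1$. Vary the metric by a tensor $b$ supported in the interiors of the pieces. The derivative of the simple lowest eigenvalue of $\mathcal E$ is a positive multiple of the derivative of the total scalar curvature, which is $-\int\langle\operatorname{Ric},b\rangle$. By Claim \ref{max} it vanishes for every $b$. So $g$ and the cone are Ricci-flat, and the latter means that $k$ is Einstein. With $A^\circ$ the trace-free second fundamental form of $M$, the Gauss equation now reads $R_k=\frac{n-1}{n}H_g^2-|A^\circ|^2$. Since $R_k=\frac{n-1}{n}V^2$, we conclude that $A^\circ=0$. \qed

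\section{Some topology}

{\bf 6.1. Splitting a conformal cobordism.} We cut along a stable minimal hypersurface, following Schoen and Yau \cite{SY}; see \cite{BK} for another use of such hypersurfaces in psc-cobordism.

\begin{Fact}[{\cite[Theorem 1.2]{CMSW}}]\label{reg}
Let $(X,g)$ be a closed oriented manifold of dimension $n+1\leq11$, and $0\neq\alpha\in H_n(X;\mathbb Z)$. There are metrics $g'$ arbitrarily $C^\infty$-close to $g$ for which every minimizing integral current in $\alpha$ is an integer combination of disjoint smooth closed oriented hypersurfaces.
\end{Fact}

\begin{Theorem}\label{split}
Let $2\leq n\leq10$. Let $W$ be an oriented cobordism from $M_0$ to $M_1$ with $Y(W,\p W;C_0\sqcup C_1)>0$, where $C_0,C_1$ are arbitrary. Then $W=W_0\cup_\Sigma W_1$ with $\p W_i=M_i\sqcup\Sigma$, where $\Sigma$ is a closed, possibly empty hypersurface with a positive conformal class $C$, and $Y(W_i,\p W_i;C_i\sqcup C)>0$ for $i=0,1$.
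\end{Theorem}

\begin{proof}
We may assume that $W$ is connected and that $M_0,M_1\neq\emptyset$; other components need not be cut. By Lemma \ref{factor} there is a metric $g$ with the given boundary classes, $R_g>0$ and $H_g>0$. Choose a geodesic collar $\p W\times[-2\varepsilon,0]$ whose slices have positive mean curvature. Let $W^-$ be the complement of $\p W\times(-2\varepsilon,0]$.

Let $X$ be the double of $W$, and $\alpha=[M_0]\in H_n(X;\mathbb Z)$. Some loop meets $M_0$ transversally exactly once, so $\alpha\neq0$. Let $\rho:X\to W^-$ be the folding map followed by the projection of the collar onto $\{t=-2\varepsilon\}$. It is a Lipschitz retraction which preserves $\alpha$. It strictly decreases $n$-dimensional volume on $W\setminus W^-$, because the area element of the slices increases with $t$. For any smooth extension of $g$ to $X$, this remains true slightly beyond $\p W$. Enlarging the extension further out, we make it true on all of $X\setminus W^-$. Then every $g$-minimizer in $\alpha$ is supported in $W^-$.

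By compactness of minimizers and the monotonicity formula, the minimizers for all $g'$ close to $g$ are supported in $W\setminus(\p W\times[-\varepsilon,0])$. Choose such a $g'$ by Fact \ref{reg}, and let $T$ be a smooth minimizer. Interpolate between $g'$ and $g$ on $\p W\times[-\varepsilon,0]$ with a fixed cut-off. If $g'$ is close enough to $g$, the result is a psc-metric on $W$ which equals $g$ near $\p W$. Each component of $T$ is a two-sided stable minimal hypersurface for it.

Since $W$ is a retract of $X$, the cycle $T$ is homologous to $M_0$ in $W$. A homology is given by a locally constant integer function $m$ on $W\setminus\operatorname{spt}T$, with $m=1$ near $M_0$ and $m=0$ near $M_1$. Let $W_0$ and $W_1$ be the closures of $\{m\geq1\}$ and $\{m\leq0\}$. Then $\Sigma=W_0\cap W_1$ is a union of components of $T$. Both pieces have $R>0$ and $H\geq0$, hence positive relative Yamabe constant. Stability and the Gauss equation give
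$$
\int_\Sigma\big(2|dw|^2+R_\Sigma w^2\big)\geq\int_\Sigma\big(R+|A|^2\big)w^2>0\qquad(w\not\equiv0).
$$
So the induced class $C$ is positive. For $n\geq3$ this follows from $2<\frac{4(n-1)}{n-2}$; for $n=2$ take $w$ locally constant.
\end{proof}

\hd{6.2. Proof of Theorem D.} Injectivity is the theorem of \cite{AB}, or the case $q=0$ of Theorem B. Let $(M_0,C_0)$ represent an element of $\Pos^{\rm all}_n(\gamma)$. By definition it is one end of a $\gamma$-cobordism with positive relative Yamabe invariant. Split this cobordism by Theorem \ref{split}. The $\gamma$-structure restricts to $W_0$, so $(M_0,C_0)\sim(\Sigma,C)$. Since $C$ contains a psc-metric, the map is onto. \qed

\hd{6.3. Proof of Corollary E.} We use the standard handle cancellation behind the bordism theorem for psc-metrics. Its combination with a separating hypersurface appears, for the existence question, in \cite{Ra}.

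\begin{Fact}[see \cite{St,EF}]\label{surg}
Let $X$ be a compact connected manifold of dimension at least $5$, with its canonical $\gamma(X)$-structure. Let $Z$ be a $\gamma(X)$-cobordism, relative to the boundary, from $X'$ to $X$. Then surgeries in the interior of $Z$, compatible with the structure, turn $Z$ into the trace of surgeries of codimension at least $3$ in the interior of $X'$.
\end{Fact}

Put $\gamma=\gamma(M)$, and write $M\times[0,1]=W_0\cup_\Sigma W_1$ as in Theorem \ref{split}. Apply Fact \ref{surg} to the cobordism $W_1$ from $\Sigma$ to $M$, and call the result $W_1'$. By Gajer's theorem \cite{Ga}, a psc-metric in the class $C$ on $\Sigma$ extends over the trace $W_1'$ to a psc-metric with product boundary. Let $h$ be the metric it induces on $M$.

By 2.3, the manifold $X'=W_0\cup_\Sigma W_1'$ has positive relative Yamabe invariant for the boundary class $C_0\sqcup[h]$. So it carries a metric with $R>0$, $H>0$ and this boundary class. It is $\gamma$-cobordant to $M\times[0,1]$ relative to the boundary. By Fact \ref{surg} again, $M\times[0,1]$ is obtained from $X'$ by interior surgeries of codimension at least $3$. Such surgeries preserve positive scalar curvature and leave the metric near the boundary unchanged \cite{GL1}.

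Hence $C_0$ is conformally concordant to $[h]$, and by transitivity so is $C_1$. If $h'$ is another such psc-metric, then $[h]$ and $[h']$ are conformally concordant. By Theorem B, $h$ and $h'$ are psc-concordant. \qed

\section{Discussion}

{\bf 7.1. Higher dimensions.} Corollary E implies that $M$ admits a psc-metric whenever $M\times[0,1]$ admits one with mean convex boundary. By doubling, this is a special case of Rosenberg's $S^1$-stability conjecture \cite{Ro}. Everything in Section 6 works in any dimension in which Fact \ref{reg} is available.

\hd{Problem 1.} {\sl Is $\Pos_n(\gamma)\to\Pos_n^{\rm all}(\gamma)$ onto for $n\geq11$?}

\hd{7.2. Individual boundary classes.} Theorem C (1) shows that the gap $\kappa(C)$ is exact for the round class. In particular, it is exact for the only positive class on a connected orientable surface. Theorem C (2) suggests that the gap is wider when $C$ contains no Einstein metric.

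\hd{Problem 2.} {\sl For a given positive class $C$, find the largest number which can replace $\kappa(C)$ in Theorem B for all $W$.}

\end{document}
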